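\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\numberwithin{equation}{subsection}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\A}{\mathbf{A}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\ft}{{}^{\tau}}
\newcommand{\vir}{\mathrm{vir}}
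\newcommand{\ctop}{c_{\mathrm{top}}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Sht}{Sht}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Hk}{Hk}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\title[Corank one terms from non-singular terms]{Higher Siegel--Weil formula for unitary groups: \\ corank one terms from non-singular terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the corank one higher Siegel--Weil formula of Feng--Howard--Mkrtchyan, in every rank and for any number of legs. Degrees of special cycles and Fourier coefficients of Eisenstein series are shown to satisfy the same linear relation, and this relation determines the corank one terms from the non-singular terms treated by Feng--Yun--Zhang. For the cycles, the relation is B\'ezout's theorem in a projective bundle. For the Eisenstein series, it is invariance under one Weyl element.
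\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kudla and Rapoport \cite{KR} conjectured, and Li and Zhang \cite{LZ} proved, that arithmetic degrees of non-singular special $0$-cycles on unitary Shimura varieties are Fourier coefficients of the first central derivative of an Eisenstein series. Over function fields, Feng, Yun and Zhang \cite{FYZ1} proved a \emph{higher Siegel--Weil formula}, in which the $r^{\rm th}$ derivative of a non-singular coefficient is the degree of a cycle on the stack of Hermitian shtukas with $r$ legs.

Feng, Howard and Mkrtchyan \cite{FHM} extended the latter formula to coefficients of corank one, by computing the cohomology of a new Hitchin fibration together with its Hecke operators. Here we show that the corank one formula follows from the non-singular one by an elementary argument.

\subsection{The corank one formula}\label{ss:statement}

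Let $k$ be a finite field of odd cardinality $q$. Let $X'\to X$ be an \'etale double cover, with involution $\sigma$, where both curves are smooth, projective and geometrically connected over $k$. Their function fields are $F'\supset F$. Fix $n\ge 1$ and $r\ge 0$.

A \emph{pair} $(\cE,a)$ consists of a vector bundle $\cE$ on $X'$ and a map $a:\cE\to\sigma^*\cE^\vee$ that is Hermitian, meaning $\sigma^*a^\vee=a$. Here $\cE^\vee=\mathcal{H}om(\cE,\omega_{X'})$. The \emph{rank} of the pair is the rank of $\cE$, its \emph{corank} is the rank of $\ker(a)$, and it is \emph{non-singular} if its corank is $0$. A pair of rank $m\le n$ determines a special cycle and a virtual class \cite{FYZ1,FYZ2},
\[
\cZ^r_\cE(a)\to\Sht^r_{\U(n)},\qquad [\cZ^r_\cE(a)]^{\vir}\in\CH_{r(n-m)}(\cZ^r_\cE(a)),
\]
which we review in \S\ref{s:cycles}. On the analytic side we use the following notation.
\begin{itemize}
\item $\eta$ is the quadratic character of $\A_F^\times$ attached to $F'/F$.
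\item $\chi$ is any unramified Hecke character of $\A_{F'}^\times$ with $\chi|_{\A_F^\times}=\eta^n$. It is also viewed as a character of $\Pic(X')$.
\item $E_{(\cE,a)}(s,\chi)_m$ is the Fourier coefficient, indexed by a pair of rank $m$, of the spherical Siegel Eisenstein series on $\U(m,m)$; see \S\ref{ss:eis}.
\item $d(\cE)=\rank(\cE)\deg(\omega_X)-\deg(\cE)$, and $\sL_n(s)=\prod_{i=1}^nL(2s+i,\eta^i)$.
\end{itemize}
For a pair of rank $n$, put
\begin{equation}\label{eq:normalized}
\wt E_{(\cE,a)}(s)=\frac{q^{\frac n2d(\cE)}}{\chi(\det\cE)}\,q^{ns\deg(\omega_X)}\,\sL_n(s)\,E_{(\cE,a)}(s,\chi)_n .
\end{equation}

The following is the main theorem of \cite{FHM}. We prove it in \S\ref{ss:main}.

\begin{thm}\label{thm:main}
For every pair $(\cE,a)$ of rank $n$ and corank one, $\cZ^r_\cE(a)$ is proper over $k$ and
\begin{equation}\label{eq:main}
\deg\,[\cZ^r_\cE(a)]^{\vir}=\frac1{(\log q)^r}\frac{d^r}{ds^r}\Big|_{s=0}\wt E_{(\cE,a)}(s).
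\end{equation}
\end{thm}

In \S\ref{ss:offcenter} we deduce the off-center formula of \cite{FHM} as well. It involves the leg maps $p_i:\Sht^r_{\U(n)}\to X'$ and the tautological line bundles $\ell_i$ of \S\ref{ss:shtukas}.

\begin{thm}\label{thm:offcenter}
Let $(\cE^\flat,a^\flat)$ be a non-singular pair of rank $n-1$, and let $\cE_0$ be a line bundle on $X'$. Put
\begin{equation}\label{eq:Bplus}
B^+(s)=\frac{q^{\frac n2(d(\cE^\flat)+\deg(\omega_X))}}{\chi(\det\cE^\flat)}\,q^{ns\deg(\omega_X)}\,\sL_n(s)\,E_{(\cE^\flat,a^\flat)}(s+\tfrac12,\chi)_{n-1}.
\end{equation}
Then $\cZ^r_{\cE^\flat}(a^\flat)$ is proper over $k$, and
\[
\deg\Big(\prod_{i=1}^rc_1(p_i^*\sigma^*\cE_0^{-1}\otimes\ell_i)\cap[\cZ^r_{\cE^\flat}(a^\flat)]^{\vir}\Big)
=\frac{1+(-1)^r}{(\log q)^r}\frac{d^r}{ds^r}\Big|_{s=0}\Big(q^{s\deg(\cE_0)}B^+(s)\Big).
\]
\end{thm}

\subsection{Related results}

Before \cite{FHM}, Theorem \ref{thm:main} was known for $n=1$ by \cite{FYZ2}, and for certain pairs with $n=2$ by Chen--Howard \cite{CH}. Over number fields, Ryan Chen \cite{Chen} proved a corank one formula by taking limits of non-singular identities, one place at a time. The idea of reducing corank one to corank zero is thus due to him. Our reduction is global, and rests on an exact identity rather than a limit.

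Two other ideas are borrowed. Li and Zhang \cite{LZ} fix a lattice of rank $n-1$, induct on its discriminant, and use the Fourier transform to show that the difference of the two sides vanishes. Our \S\ref{ss:vanishing} has the same shape. Using automorphy to recover a constant term from the other coefficients is a classical device, and it underlies the height and volume computations of Yuan--Zhang \cite{YZ} and Bruinier--Howard \cite{BH}.

Our geometric identity, Theorem \ref{thm:sum}, is a very special case of the Modularity Conjecture \cite[Conjecture 4.15]{FYZ2}. That conjecture was proved over the generic locus of $(X')^r$ in \cite{FYZ3,FK}, which is not enough for computing degrees, and \cite{FHM} reports an announced proof of an integral version. We use none of these results, because the case we need has a direct proof.

\subsection{Outline of the strategy}\label{ss:outline}

We start from the non-singular formula.

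\begin{thm}[{\cite[Theorems 1.1 and 2.8]{FYZ1}}]\label{thm:FYZ}
If $(\cE,a)$ is a non-singular pair of rank $n$, then $\cZ^r_\cE(a)$ is proper over $k$, the function $\wt E_{(\cE,a)}(s)$ is entire, and \eqref{eq:main} holds.
\end{thm}

The cycle classes of \cite{FYZ1} agree with those used here by \cite[\S8]{FYZ2}.

A pair $(\cE,a)$ of rank $n$ and corank one induces a non-singular pair on $\cE/\ker(a)$, which we call its \emph{non-singular quotient}. Given a non-singular pair $(\cE^\flat,a^\flat)$ of rank $n-1$ and a line bundle $\cL$ on $X'$, let $\cA(\cL)$ be the finite set of Hermitian maps on $\cE^\flat\oplus\cL$ that restrict to $a^\flat$. They all have corank at most one.

Let $f$ be a complex-valued function on isomorphism classes of pairs of rank $n$ and corank at most one. We consider two conditions on $f$, each imposed for all $(\cE^\flat,a^\flat)$ as above.
\begin{itemize}
\item[(P)] There is a polynomial $P$, depending on $(\cE^\flat,a^\flat)$, such that $f(\cE,a)=P(\deg\ker(a))$ for every corank one pair with non-singular quotient $(\cE^\flat,a^\flat)$.
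\item[(S)] If $\deg(\cL)=-e$ and $e$ is large enough in terms of $(\cE^\flat,a^\flat)$, then
\[
\sum_{a\in\cA(\cL)}f(\cE^\flat\oplus\cL,a)=q^{ne}\,f(\cE^\flat\oplus\sigma^*\cL^{-1},a^\flat\oplus0).
\]
\end{itemize}
We check these for the left side of \eqref{eq:main} in \S\ref{s:cycles} and \S\ref{s:sum}, and for the right side in \S\ref{s:eis}. The difference of the two sides vanishes on non-singular pairs. By induction on $d=d(\cE^\flat)$, condition (S) for the difference collapses to $P(-e)=q^{e+d}P(e)$, and this forces the polynomial $P$ to be zero.

\subsubsection{Comparison with \cite{FHM}}
The proof in \cite{FHM} computes the geometric side outright. This takes a support theorem for a Hitchin fibration that is not small, the calculation of three Hecke operators, and a geometrization of twisted density polynomials \cite[\S\S2--7, 10]{FHM}. All of it is built on the Springer theory behind Theorem \ref{thm:FYZ}. We need only the statement of Theorem \ref{thm:FYZ} and the general properties of special cycles listed in \S\S\ref{ss:shtukas}--\ref{ss:virtual}. No result of \cite{FHM} is used. In return, our argument says nothing about the cohomology of the Hitchin fibration.

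\subsection{Notation and conventions}

Chow groups have rational coefficients, and we use the intersection theory of \cite{Ful} on Deligne--Mumford stacks \cite{Vis}. For a $k$-scheme $S$ with $q$-power Frobenius $\Fr_S$, and a sheaf $\cF$ on $X'_S$, we write $\ft\cF=(\mathrm{id}\times\Fr_S)^*\cF$.

By Riemann--Roch, the Euler characteristic of $\cE$ is $-d(\cE)$. For a non-singular pair we have $2d(\cE)=\deg\operatorname{coker}(a)\ge0$. The degree map $\Pic(X')\to\Z$ is surjective with finite kernel.

When $n=1$ we meet the pair of rank $0$. Its special cycle is $\Sht^r_{\U(n)}$ with the usual fundamental class, and its Fourier coefficient is $1$.

\section{Special cycles on moduli spaces of shtukas}\label{s:cycles}

After recalling what we need from \cite{FYZ1,FYZ2}, we prove that corank one cycles are proper and that their degrees satisfy (P).

\subsection{Shtukas and special cycles}\label{ss:shtukas}

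Let $\Bun_{\U(n)}$ be the stack of rank $n$ bundles $\cF$ on $X'$ with a Hermitian isomorphism $h:\cF\cong\sigma^*\cF^\vee$. Such a bundle has $d(\cF)=0$. An $S$-point of the Hecke stack $\Hk^r_{\U(n)}$ consists of legs $x_1,\dots,x_r\in X'(S)$, points $(\cF_i,h_i)\in\Bun_{\U(n)}(S)$ for $0\le i\le r$, and inclusions of rank $n$ bundles
\begin{equation}\label{eq:modification}
\cF_{i-1}\hookleftarrow\cF_{i-1/2}\hookrightarrow\cF_i\qquad(1\le i\le r).
\end{equation}
The left and right cokernels must be line bundles on the graphs of $x_i$ and $\sigma x_i$ respectively, and $h_{i-1}$ and $h_i$ must agree on $\cF_{i-1/2}$. Adding an isometry $\varphi:\cF_r\cong\ft\cF_0$ gives a point of $\Sht=\Sht^r_{\U(n)}$. This is a smooth separated Deligne--Mumford stack, locally of finite type and of dimension $rn$ \cite[\S6]{FYZ1}. It is empty when $r$ is odd \cite[Lemma 6.7]{FYZ1}.

The map $p_i:\Sht\to X'$ records $x_i$, and $\ell_i$ is the pullback of $\cF_i/\cF_{i-1/2}$ along $\sigma x_i$.

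\begin{lemma}\label{lem:dual}
The pullback of $\cF_{i-1}/\cF_{i-1/2}$ along $x_i$ is isomorphic to $\ell_i^{-1}$.
\end{lemma}

\begin{proof}
The graphs of $x_i$ and $\sigma x_i$ are disjoint. Away from the second we have $\cF_{i-1/2}=\cF_i\cong\sigma^*\cF_i^\vee$ and $\cF_{i-1}\cong\sigma^*\cF_{i-1}^\vee=\sigma^*\cF_{i-1/2}^\vee$. Under these identifications the left arrow of \eqref{eq:modification} is $\sigma^*(-)^\vee$ of the right arrow. Its cokernel is therefore $\sigma^*\mathcal{E}xt^1(\cF_i/\cF_{i-1/2},\omega_{X'})$. For the graph $\Gamma$ of a point, the residue trivializes $\mathcal{E}xt^1(\cO_\Gamma,\omega_{X'})=\omega_{X'}(\Gamma)|_\Gamma$, and the lemma follows.
\end{proof}

For a vector bundle $\cE$ on $X'$, an $S$-point of $\cZ^r_\cE$ is a shtuka together with maps $t_j:\cE_S\to\cF_j$, for $j=0,\frac12,1,\dots,r$, that commute with \eqref{eq:modification} and satisfy $\varphi\circ t_r=\ft t_0$. The Hermitian map induced on $\cE_S$ is Frobenius invariant, so there is a finite decomposition $\cZ^r_\cE=\bigsqcup_a\cZ^r_\cE(a)$. The forgetful map $\zeta:\cZ^r_\cE\to\Sht$ is finite \cite[\S7]{FYZ1}.

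\subsection{Virtual fundamental classes}\label{ss:virtual}

Write $[\cZ^r_\cE]^{\vir}=\sum_a[\cZ^r_\cE(a)]^{\vir}$. We use three facts from \cite{FYZ2}.

\begin{itemize}
\item[(V1)] \emph{Kernels} \cite[\S4, Definition 4.8]{FYZ2}. The stack $\cZ^r_\cE$ is the disjoint union, over subbundles $\cK\subset\cE$, of the loci in $\cZ^r_{\cE/\cK}$ where the $t_j$ are injective at every geometric point of $S$. On the piece indexed by $\cK$, the class $[\cZ^r_\cE]^{\vir}$ is the restriction of
\[
\prod_{i=1}^r\ctop(p_i^*\sigma^*\cK^*\otimes\ell_i)\cap[\cZ^r_{\cE/\cK}]^{\vir},
\]
where $\cK^*$ is the linear dual.

\item[(V2)] \emph{Products} \cite[Theorem 7.1]{FYZ2}. On $\cZ^r_{\cE_1\oplus\cE_2}=\cZ^r_{\cE_1}\times_{\Sht}\cZ^r_{\cE_2}$, the virtual class is the refined intersection product $[\cZ^r_{\cE_1}]^{\vir}\cdot[\cZ^r_{\cE_2}]^{\vir}$, formed by Gysin pullback along the diagonal of $\Sht$.

\item[(V3)] \emph{Equations} \cite[\S\S5--6]{FYZ2}. The virtual class is obtained by imposing the conditions on the $t_j$ in the derived sense. Precisely, let $\sM\to\Bun_{\U(n)}$ and $\sH\to\Hk^1_{\U(n)}$ be the derived total spaces of $\RHom(\cE,\cF)$ and $\RHom(\cE,\cF_{1/2})$. Then $\sH$ is a self-correspondence of $\sM$. Let $\sH^r$ be its $r$-fold composite, with $\sH^0=\sM$. The derived fiber product
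\[
\sZ^r_\cE=\sH^r\times_{\sM\times\sM,\,(\mathrm{id},\Fr)}\sM
\]
is quasi-smooth, with classical truncation $\cZ^r_\cE$ and fundamental class $[\cZ^r_\cE]^{\vir}$.
\end{itemize}

In \cite{FYZ2} the construction in (V3) is made with $\cE$ varying, and $\sZ^r_\cE$ is the fiber of the result over $\cE$. We will apply (V3) only when $\cE$ is a line bundle and all the complexes involved are vector bundles.

\subsection{Properness}

The next proposition was asserted in \cite[Example 4.20]{FYZ2} and first proved in \cite{FHM}. We give a different proof, by the familiar method of extending bundles through lattices \cite{Lan}.

\begin{prop}\label{prop:proper}
If $(\cE,a)$ is a non-singular pair of rank $n-1$, then $\cZ^r_\cE(a)$ is proper over $k$.
\end{prop}

\begin{proof}
Being finite over $\Sht$, the stack is separated and locally of finite type.

\emph{Quasi-compactness.} At a geometric point, consider $u=\sigma^*t_0^\vee\circ h_0:\cF_0\to\sigma^*\cE^\vee$. Its image contains $a(\cE)$, so $\ker(u)$ is a line bundle of degree at most $n\deg(\omega_X)-\deg(\cE)$. Every other line subbundle of $\cF_0$ injects into $\sigma^*\cE^\vee$. Thus the degrees of the line subbundles of $\cF_0$ are bounded above in terms of $\cE$. Bundles of fixed rank and degree that obey such a bound form a bounded family. Since the map sending a point of $\cZ^r_\cE(a)$ to the bundle $\cF_0$ is of finite type, $\cZ^r_\cE(a)$ is quasi-compact.

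\emph{The valuative criterion.} Let $R\supset k$ be a discrete valuation ring with uniformizer $\varpi$ and fraction field $K$. Given a $K$-point of $\cZ^r_\cE(a)$, it suffices to extend it after replacing $R$ by $R[\sqrt\varpi]$.

The special fiber of $X'_R$ is integral. Let $A$ be the local ring of $X'_R$ at its generic point. This is a $\sigma$-stable discrete valuation ring that contains $F'$ and has uniformizer $\varpi$. Reflexive sheaves on the regular surface $X'_R$ are locally free. Hence a vector bundle on $X'_R$ amounts to a vector bundle on $X'_K$ with an $A$-lattice in its generic fiber, and a map extends exactly when it respects the lattices.

The $\cF_j$ have a common generic fiber $\mathbf V$. After trivializing $\omega_X$ generically, it is a Hermitian space over the fraction field of $A$, with form $h$. It contains $\cE_A=\cE_{F'}\otimes_{F'}A$, on which $h$ is perfect because $a$ is an isomorphism over $F'$. So the self-dual lattices in $\mathbf V$ containing $\cE_A$ are the lattices $\cE_A\oplus Av$, where $v$ lies in the line orthogonal to $\cE_A$ and $h(v,v)\in A^\times$. Scaling $v$ by $c$ adds twice the valuation of $c$ to the valuation of $h(v,v)$. After adjoining $\sqrt\varpi$, there is therefore exactly one such lattice $\Lambda$.

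Extend every $\cF_j$ using $\Lambda$. The maps $t_j$, the inclusions \eqref{eq:modification} and the isomorphisms $h_i$ all extend. The lattice $\varphi^{-1}(\ft\Lambda)$ is also self-dual and contains $\cE_A$, so it equals $\Lambda$, and $\varphi$ extends to an isomorphism. The legs extend because $X'$ is proper.

Each extended inclusion is an isomorphism at the generic point of the special fiber. Consequently its cokernel is $R$-flat, and the divisor of its determinant is the graph of the extended point $x_i$ or $\sigma x_i$. The cokernel is killed by the determinant and has rank one over $K$, so it is a line bundle on this graph. We have obtained an $R$-point.
\end{proof}

\subsection{Degrees of corank one cycles}

Write $\Int^r(\cE,a)=\deg\,[\cZ^r_\cE(a)]^{\vir}$ for any pair of rank $n$ whose special cycle is proper.

\begin{prop}\label{prop:geomP}
Let $(\cE,a)$ have rank $n$ and corank one, with kernel $\cE_0$ and non-singular quotient $(\cE^\flat,a^\flat)$. Then $\cZ^r_\cE(a)=\cZ^r_{\cE^\flat}(a^\flat)$ is proper, and
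\begin{equation}\label{eq:chern}
\Int^r(\cE,a)=\deg\Big(\prod_{i=1}^rc_1(p_i^*\sigma^*\cE_0^{-1}\otimes\ell_i)\cap[\cZ^r_{\cE^\flat}(a^\flat)]^{\vir}\Big).
\end{equation}
In particular, $\Int^r$ satisfies \textup{(P)}.
\end{prop}

\begin{proof}
We unwind (V1), as in \cite[Lemma 3.2.5]{CH}. A piece that meets $\cZ^r_\cE(a)$ has $\cK\subset\cE_0$. We cannot have $\cK=0$, because an injective $t_0$ would be generically bijective and $a$ would be non-singular. So $\cK=\cE_0$. On $\cZ^r_{\cE^\flat}(a^\flat)$ the $t_j$ are automatically injective. Hence (V1) and Proposition \ref{prop:proper} give the first claims.

In $\Pic(X')\otimes\Q$, the class of $\sigma^*\cE_0^{-1}$ is $\deg(\cE_0)$ times a fixed class. So \eqref{eq:chern} is a polynomial in $\deg(\cE_0)$.
\end{proof}

\section{The summation formula}\label{s:sum}

In this section we compute the sum of all special cycles attached to a very negative line bundle, and deduce that $\Int^r$ satisfies (S).

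\subsection{Statement of the formula}

\begin{thm}\label{thm:sum}
Let $U\subset\Sht$ be a quasi-compact open substack. If $\cL$ is a line bundle on $X'$ of degree $-e$, and $e$ is large enough in terms of $U$, then
\[
\big(\zeta_*[\cZ^r_\cL]^{\vir}\big)\big|_U=q^{ne}\prod_{i=1}^rc_1(p_i^*\cL\otimes\ell_i)\cap[U]\quad\text{in }\CH_{r(n-1)}(U).
\]
\end{thm}

For $r=0$ this says that $\#\Hom(\cL,\cF)=q^{ne}$. The proof is modeled on the standard way of counting the solutions of a Frobenius-semilinear system: homogenize, check that there are no solutions at infinity, and apply B\'ezout's theorem. We may assume that $r$ is even, since otherwise $U$ is empty.

\subsection{Equations for the special cycle}

Let $\cF_j$ be the universal bundles on $X'\times U$. By Serre vanishing and the finiteness of the group of degree zero line bundles, for large $e$ every $\cF_j\otimes\cL^{-1}$ has vanishing $H^1$ on all fibers of $\mathrm{pr}:X'\times U\to U$. Then
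\[
V_j=\mathrm{pr}_*(\cF_j\otimes\cL^{-1})\qquad(j=0,\tfrac12,1,\dots,r)
\]
is a vector bundle whose formation commutes with base change. These bundles have the following properties.
\begin{itemize}
\item $V_0$ has rank $ne$, by Riemann--Roch.
\item $V_{i-1/2}$ is a subbundle of corank one in both $V_{i-1}$ and $V_i$. By Lemma \ref{lem:dual},
\begin{equation}\label{eq:mu}
\mu_i:=V_{i-1}/V_{i-1/2}\cong(p_i^*\cL\otimes\ell_i)^{-1}.
\end{equation}
\item $\varphi$ identifies $V_r$ with $\Fr_U^*V_0$. Let $\phi:V_0\to V_r$ be the $q$-linear map $v\mapsto\Fr^*v$. In a local frame of $V_0$ and the induced frame of $V_r$, it raises each coordinate to the $q^{\rm th}$ power.
\end{itemize}
Put $W=V_0\oplus\bigoplus_{i=1}^rV_{i-1/2}$. Write its points as $(v_0,\dots,v_r)$, with $v_0\in V_0$ and $v_i\in V_{i-1/2}$ for $i\ge1$. On the total space of $W$, define a section of the pullback of $V_0\oplus V_1\oplus\dots\oplus V_r$ by
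\[
\theta=\big(v_0-v_1,\ \dots,\ v_{r-1}-v_r,\ v_r-\phi(v_0)\big).
\]

\begin{lemma}\label{lem:zero}
The zero locus of $\theta$ is $\cZ^r_\cL|_U$, and the localized top Chern class of $\theta$ is the restriction of $[\cZ^r_\cL]^{\vir}$.
\end{lemma}

\begin{proof}
Apply (V3) with $\cE=\cL$. The fiber products there lie over those that define $\Sht$ from $\Bun_{\U(n)}$ and $\Hk^1_{\U(n)}$. The latter carry no derived structure, because both projections from $\Hk^1_{\U(n)}$ to the smooth stack $\Bun_{\U(n)}$ are smooth \cite[Lemmas 6.8 and 6.9]{FYZ1} and Frobenius has zero differential. Since fiber products commute with each other, $\sZ^r_\cL|_U$ is the derived fiber product of total spaces
\[
\big(V_{1/2}\times_{V_1}V_{3/2}\times_{V_2}\cdots\times_{V_{r-1}}V_{r-1/2}\big)\times_{V_0\oplus V_r,\,(\mathrm{id},\phi)}V_0,
\]
where the expression in parentheses means $V_0$ if $r=0$. Equating two maps to a vector bundle is the same as setting their difference to zero, so this is the derived zero locus of $\theta$. By base change for fundamental classes \cite[\S3]{Khan}, its class is the refined Gysin pullback of $[W]$ along the zero section. That is the definition of the localized top Chern class \cite[\S14.1]{Ful}.
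\end{proof}

\subsection{Proof of Theorem \ref{thm:sum}}

Let $\pi:\PP\to U$ be the bundle of lines in $W\oplus\cO_U$, with homogeneous coordinates $[v_0:\dots:v_r:z]$. The chart $z\ne0$ is $W$. We omit $\pi^*$ from the notation. We have $\Fr_\PP^*(V_0(1))=V_r(q)$, so $\theta$ extends to the section
\[
\bar\theta=\big(v_0-v_1,\ \dots,\ v_{r-1}-v_r,\ z^{q-1}v_r-\phi(v_0)\big)
\]
of the vector bundle
\[
G=\bigoplus_{i=1}^rV_{i-1}(1)\ \oplus\ \Fr_\PP^*(V_0(1)).
\]

This section has no zero with $z=0$. Indeed, at such a geometric point the last equation gives $v_0=0$. The other equations then give $v_1=\dots=v_r=0$ in turn, because $V_{i-1/2}\to V_{i-1}$ is injective on fibers. So all coordinates would vanish.

Thus $\bar\theta$ and $\theta$ have the same zero locus and the same localized top Chern class. By Lemma \ref{lem:zero} and \cite[Proposition 14.1]{Ful},
\begin{equation}\label{eq:bezout}
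\big(\zeta_*[\cZ^r_\cL]^{\vir}\big)\big|_U=\pi_*\big(\ctop(G)\cap[\PP]\big).
\end{equation}
Frobenius pullback multiplies Chern roots by $q$, and $V_0$ has rank $ne$. Applying the Whitney formula to \eqref{eq:mu}, we find
\begin{align*}
\ctop(G)&=q^{ne}\,\ctop(V_0(1))\prod_{i=1}^r\ctop(V_{i-1/2}(1))\,c_1(\mu_i(1))\\
&=q^{ne}\,\ctop(W(1))\prod_{i=1}^rc_1(\mu_i(1)).
\end{align*}
Now $(v_0,\dots,v_r)$ is a regular section of $W(1)$. Its zero locus is the section $[0:\dots:0:1]$ of $\pi$, on which $z$ trivializes $\cO(1)$. So \eqref{eq:bezout} equals $q^{ne}\prod_ic_1(\mu_i)\cap[U]$. The theorem follows from \eqref{eq:mu}, as $r$ is even. \qed

\subsection{Application to degrees}

\begin{cor}\label{cor:geomS}
The function $\Int^r$ satisfies \textup{(S)}.
\end{cor}

\begin{proof}
The stack $\cZ=\cZ^r_{\cE^\flat}(a^\flat)$ is proper by Proposition \ref{prop:proper}, so it maps into a quasi-compact open $U\subset\Sht$. We have
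\[
\cZ\times_{\Sht}\cZ^r_\cL=\bigsqcup_{a\in\cA(\cL)}\cZ^r_{\cE^\flat\oplus\cL}(a),
\]
and by (V2) the virtual class of this stack is $[\cZ]^{\vir}\cdot[\cZ^r_\cL]^{\vir}$. The product can be computed over $U$, and Gysin pullback commutes with proper pushforward. For large $e$, Theorem \ref{thm:sum} therefore shows that its image under the finite projection to $\cZ$ is
\[
[\cZ]^{\vir}\cdot\big(\zeta_*[\cZ^r_\cL]^{\vir}\big)\big|_U=q^{ne}\prod_{i=1}^rc_1(p_i^*\cL\otimes\ell_i)\cap[\cZ]^{\vir}\in\CH_0(\cZ).
\]
Take degrees, and apply \eqref{eq:chern} with $\cE_0=\sigma^*\cL^{-1}$.
\end{proof}

\section{Fourier coefficients of Eisenstein series}\label{s:eis}

We now verify (P) and (S) on the analytic side. No Whittaker integral has to be evaluated.

\subsection{Siegel Eisenstein series}\label{ss:eis}

We follow \cite[\S2]{FYZ1}, writing a bar for $\sigma$ and $\alpha^*={}^t\bar\alpha$. The group $H_m=\U(m,m)$ consists of the $g\in\Res_{F'/F}\GL_{2m}$ with $gw_mg^*=w_m$, where $w_m$ is the first of the matrices
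\[
w_m=\begin{pmatrix}0&1_m\\-1_m&0\end{pmatrix},\qquad
\mm(\alpha)=\begin{pmatrix}\alpha&0\\0&(\alpha^*)^{-1}\end{pmatrix},\qquad
\nn(b)=\begin{pmatrix}1_m&b\\0&1_m\end{pmatrix}.
\]
It acts from the right on the space $F'^m\oplus F'^m$ of row vectors. The Siegel parabolic $P_m$ is the stabilizer of the Lagrangian $0\oplus F'^m$. It consists of the products $\mm(\alpha)\nn(b)$, with $\alpha$ invertible and $b$ in the space $\Herm_m$ of Hermitian matrices. Let $K_m\subset H_m(\A_F)$ be the subgroup of integral points, and let $\iota:H_{n-1}\times H_1\to H_n$ be the embedding given by $F'^n=F'^{n-1}\oplus F'$.

Writing $|\cdot|$ for the norm on $\A_{F'}^\times$, set
\[
\Phi_m(\mm(\alpha)\nn(b)\kappa,s)=\chi(\det\alpha)\,|\det\alpha|^{s+m/2}\quad(\kappa\in K_m),\qquad
E(g,s)_m=\sum_{\gamma\in P_m(F)\backslash H_m(F)}\Phi_m(\gamma g,s).
\]
The series converges absolutely for $\mathrm{Re}(s)\gg0$ and continues meromorphically. Since $\eta$ is trivial on norms,
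\begin{equation}\label{eq:chi}
\chi(\bar y^{-1})=\chi(y)\qquad(y\in\A_{F'}^\times).
\end{equation}

Fix a nontrivial character $\psi_0:k\to\C^\times$. A Hermitian $m\times m$ matrix $T$ of rational $1$-forms on $X'$ gives a character $\psi_T(b)=\psi_0(-\Res\Tr(Tb))$ of $[\Herm_m]=\Herm_m(F)\backslash\Herm_m(\A_F)$, and every character arises from a unique $T$. Give this compact group volume $1$, and put
\[
E_T(g,s)_m=\int_{[\Herm_m]}E(\nn(b)g,s)_m\,\psi_T(b)\,db .
\]

An element $\alpha\in\GL_m(\A_{F'})$ \emph{represents} the vector bundle $\cE$ with generic fiber $F'^m$ whose completed stalks are spanned by the columns of $\alpha$. Then $|\det\alpha|=q^{\deg(\cE)}$ and $\chi(\det\alpha)=\chi(\det\cE)$. By right $K_m$-invariance, $E_T(\mm(\alpha),s)_m$ vanishes unless $T$ is the matrix of a Hermitian map $a:\cE\to\sigma^*\cE^\vee$. In that case it depends only on the isomorphism class of $(\cE,a)$, and it is by definition $E_{(\cE,a)}(s,\chi)_m$.

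For a pair of rank $n$, define $\Eis^r(\cE,a)$ for all $r\in\Z$ by the Laurent expansion
\[
\wt E_{(\cE,a)}(s)=\sum_{r\in\Z}\Eis^r(\cE,a)\,\frac{(s\log q)^r}{|r|!}.
\]
We allow negative $r$ so that holomorphy at $s=0$ will come out of the proof.

\subsection{Corank one coefficients}

The following is a standard unfolding. More precise versions appear in \cite[\S5.2]{GS}, \cite[Part IV, \S2.4]{Chen}, \cite[\S2.5]{CH} and \cite[\S9]{FHM}.

\begin{prop}\label{prop:anP}
Let $(\cE^\flat,a^\flat)$ be a non-singular pair of rank $n-1$, and let $B^+$ be as in \eqref{eq:Bplus}. There is a meromorphic function $B^-$ such that
\begin{equation}\label{eq:twoterms}
\wt E_{(\cE,a)}(s)=q^{es}B^+(s)+q^{-es}B^-(s),\qquad e=\deg\ker(a),
\end{equation}
for every corank one pair $(\cE,a)$ with non-singular quotient $(\cE^\flat,a^\flat)$. In particular, each $\Eis^r$ satisfies \textup{(P)}.
\end{prop}

\begin{proof}
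Represent $(\cE^\flat,a^\flat)$ by matrices $(\alpha^\flat,T^\flat)$ once and for all, and put $g^\flat=\iota(\mm(\alpha^\flat),1)$. By lifting bases from $\cE^\flat$ to $\cE$, generically and locally, we can represent $(\cE,a)$ by
\[
T=\diag(T^\flat,0),\qquad\alpha=\rho\cdot\diag(\alpha^\flat,1),\qquad\rho=\begin{pmatrix}1_{n-1}&0\\ *&y\end{pmatrix},
\]
where the idele $y$ represents $\ker(a)$. Thus $\mm(\alpha)=\mm(\rho)g^\flat$ and $\rho^*T\rho=T$. Assume for now that $\mathrm{Re}(s)\gg0$.

The set $P_n(F)\backslash H_n(F)$ is the set of Lagrangians in $F'^n\oplus F'^n$. A Lagrangian amounts to its projection $Y$ to the first summand together with a Hermitian form on $Y$, and $\nn(b)$ acts by adding $b|_Y$ to this form. So the orbits of $\Herm_n(F)$ are indexed by the subspaces $Y$, with stabilizers $\{b:b|_Y=0\}$. An orbit contributes to $E_T$ only if $\psi_T$ is trivial on the adelic points of its stabilizer, which happens exactly when $Y$ contains the rows of $T$. This leaves $Y=F'^{n-1}\oplus0$ and $Y=F'^n$. Hence $E_T(g,s)_n=I^+(g)+I^-(g)$, where
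\begin{align*}
I^+(g)&=\int_{\Herm_{n-1}(\A_F)}\Phi_n\big(\iota(w_{n-1}\nn(b),1)\,g,s\big)\,\psi_{T^\flat}(b)\,db,\\
I^-(g)&=\int_{\Herm_n(\A_F)}\Phi_n(w_n\nn(b)g,s)\,\psi_T(b)\,db .
\end{align*}

Let $\lambda$ be the isotropic line spanned by the last basis vector of $F'^n\oplus F'^n$. The element $\mm(\rho)$ acts on $\lambda$ by $\bar y^{-1}$, and trivially on $\lambda^\perp/\lambda$. So does every conjugate of $\mm(\rho)$ by $\iota(H_{n-1}(\A_F),1)$. Because $0\oplus F'^n$ lies between $\lambda$ and $\lambda^\perp$, each such conjugate belongs to $P_n(\A_F)$ and has upper left block of determinant $y$. Therefore
\[
I^+(\mm(\rho)g^\flat)=\chi(y)\,|y|^{n/2+s}\,I^+(g^\flat).
\]
In $I^-$, substitute $\rho b\rho^*$ for $b$. This preserves $\psi_T$ and multiplies the measure by $|y|^n$. Since $w_n\nn(\rho b\rho^*)\mm(\rho)=\mm((\rho^*)^{-1})w_n\nn(b)$, we obtain from \eqref{eq:chi} that
\[
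I^-(\mm(\rho)g^\flat)=\chi(y)\,|y|^{n/2-s}\,I^-(g^\flat).
\]

We have $\Phi_n(\iota(g,1),s)=\Phi_{n-1}(g,s+\frac12)$. When the non-singular coefficient $E_{T^\flat}$ on $H_{n-1}$ is unfolded in the same way, only one orbit contributes. It follows that $I^+(g^\flat)=E_{(\cE^\flat,a^\flat)}(s+\frac12,\chi)_{n-1}$.

Finally, $|y|=q^e$ and $d(\cE)=d(\cE^\flat)+\deg(\omega_X)-e$. So the normalization \eqref{eq:normalized} cancels the factor $\chi(y)|y|^{n/2}$. This gives \eqref{eq:twoterms}, where $B^-$ is defined like $B^+$, with $I^-(g^\flat)$ in place of $I^+(g^\flat)$. Equation \eqref{eq:twoterms} itself continues $B^-$ meromorphically. As $B^\pm$ have poles of finite order at worst, each Laurent coefficient of \eqref{eq:twoterms} is a polynomial in $e$.
\end{proof}

\subsection{Invariance under a Weyl element}

\begin{prop}\label{prop:anS}
Each $\Eis^r$ satisfies \textup{(S)}.
\end{prop}

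\begin{proof}
With $(\alpha^\flat,T^\flat)$ as above, define a function on $H_1(\A_F)$ by
\[
J(g)=\int_{[\Herm_{n-1}]}E\big(\iota(\nn(b)\mm(\alpha^\flat),g),s\big)_n\,\psi_{T^\flat}(b)\,db .
\]
The integral selects from the Fourier expansion those $T$ with upper left block $T^\flat$. So if $y$ represents $\cL$, then
\[
J(\mm(y))=\sum_{a\in\cA(\cL)}E_{(\cE^\flat\oplus\cL,a)}(s,\chi)_n .
\]
The function $J$ is left $H_1(F)$-invariant and right $K_1$-invariant, and $w_1$ lies in both groups. Thus
\[
J(\mm(y))=J(w_1\mm(y)w_1^{-1})=J(\mm(\bar y^{-1})).
\]
The idele $\bar y^{-1}$ represents $\cL'=\sigma^*\cL^{-1}$, which has degree $e$. For large $e$ there is no nonzero map $\cL'\to\sigma^*(\cE^\flat\oplus\cL')^\vee$, so $\cA(\cL')=\{a^\flat\oplus0\}$. Hence
\[
\sum_{a\in\cA(\cL)}E_{(\cE^\flat\oplus\cL,a)}(s,\chi)_n=E_{(\cE^\flat\oplus\cL',a^\flat\oplus0)}(s,\chi)_n .
\]
We have $\chi(\cL)=\chi(\cL')$ by \eqref{eq:chi}, and $d(\cE^\flat\oplus\cL)=d(\cE^\flat\oplus\cL')+2e$. Passing to $\wt E$ therefore introduces the factor $q^{ne}$ on the right. Now take Laurent coefficients.
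\end{proof}

\section{The main results}

\subsection{A vanishing lemma}\label{ss:vanishing}

\begin{lemma}\label{lem:vanishing}
If $f$ satisfies \textup{(P)} and \textup{(S)} and vanishes on non-singular pairs, then $f=0$.
\end{lemma}

\begin{proof}
Let $P$ be the polynomial attached by (P) to $(\cE^\flat,a^\flat)$. We prove that $P=0$ by induction on the integer $d=d(\cE^\flat)\ge0$, assuming the claim for all smaller values.

Take $\cL$ of degree $-e$ with $e$ large. Only the singular $a\in\cA(\cL)$ contribute to the sum in (S). For such an $a$, the kernel $\cK$ is a line subbundle of $\cE^\flat\oplus\cL$. It meets $\cE^\flat$ trivially because $a^\flat$ is injective. We get an injection of rank $n-1$ bundles
\[
\cE^\flat\hookrightarrow\cE':=(\cE^\flat\oplus\cL)/\cK .
\]
If it is not surjective, then $d(\cE')<d$, and the term indexed by $a$ vanishes by induction.

If it is surjective, then $\cK$ is the graph of a map $\cL\to\cE^\flat$. In this case $\cK$ has degree $-e$ and the non-singular quotient is $(\cE^\flat,a^\flat)$, so the term equals $P(-e)$. Each graph is the kernel of exactly one $a\in\cA(\cL)$. By Riemann--Roch, the number of such terms is $\#\Hom(\cL,\cE^\flat)=q^{(n-1)e-d}$.

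Condition (S) now reads $q^{(n-1)e-d}P(-e)=q^{ne}P(e)$. That is,
\[
P(-e)=q^{e+d}P(e)\qquad\text{for all large integers }e .
\]
For a nonzero polynomial, $|P(-e)/P(e)|$ tends to $1$ as $e\to\infty$. So $P=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{ss:main}

Properness is part of Proposition \ref{prop:geomP}. Set $\Int^r=0$ for $r<0$, and for any $r\in\Z$ consider
\[
f=\Int^r-\Eis^r .
\]
This function satisfies (P) by Propositions \ref{prop:geomP} and \ref{prop:anP}. It satisfies (S) by Corollary \ref{cor:geomS} and Proposition \ref{prop:anS}. It vanishes on non-singular pairs by Theorem \ref{thm:FYZ}. By Lemma \ref{lem:vanishing} it vanishes on corank one pairs too. The cases $r<0$ say that $\wt E_{(\cE,a)}(s)$ is holomorphic at $s=0$, and the cases $r\ge0$ are \eqref{eq:main}. \qed

\subsection{Proof of Theorem \ref{thm:offcenter}}\label{ss:offcenter}

Properness is Proposition \ref{prop:proper}. For $e\in\Z$, let
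\[
C_e(s)=q^{es}B^+(s)+q^{-es}B^-(s).
\]
By Proposition \ref{prop:anP}, this is $\wt E_{(\cE^\flat\oplus\cE_0,a^\flat\oplus0)}(s)$ for any $\cE_0$ of degree $e$. By \S\ref{ss:main} and \eqref{eq:chern}, $C_e$ is holomorphic at $0$, and the degree we want is $(\log q)^{-r}C_e^{(r)}(0)$.

This degree is zero for odd $r$, since $\Sht$ is then empty. So $C_0$ and $C_1$ are even functions, which forces $B^-(s)=B^+(-s)$. For $r=0$ the degree does not involve $\cE_0$, so $C_1(0)=C_0(0)$. Hence
\[
B^+(s)=\frac{C_1(s)-q^{-s}C_0(s)}{q^s-q^{-s}}
\]
is holomorphic at $0$. Differentiating $C_e(s)=q^{es}B^+(s)+q^{-es}B^+(-s)$ term by term gives the theorem. \qed

\begin{thebibliography}{FYZ3}

\bibitem[BH]{BH} J.~H.~Bruinier and B.~Howard, \emph{Arithmetic volumes of unitary Shimura varieties}, arXiv:2105.11274.

\bibitem[Che]{Chen} R.~C.~Chen, \emph{Co-rank 1 arithmetic Siegel--Weil I--IV}, arXiv:2405.01426, 2405.01427, 2405.01428, 2405.01429.

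\bibitem[CH]{CH} Y.~Chen and B.~Howard, \emph{Intersection formulas on moduli spaces of unitary shtukas}, arXiv:2311.08161.

\bibitem[FHM]{FHM} T.~Feng, B.~Howard and M.~Mkrtchyan, \emph{Higher Siegel--Weil formula for unitary groups II: corank one terms}, arXiv:2507.13473.

\bibitem[FK]{FK} T.~Feng and A.~A.~Khan, \emph{Modularity of higher theta series II: Chow group of the generic fiber}, arXiv:2403.19711.

\bibitem[FYZ1]{FYZ1} T.~Feng, Z.~Yun and W.~Zhang, \emph{Higher Siegel--Weil formula for unitary groups: the non-singular terms}, Invent. Math. \textbf{235} (2024), 569--668.

\bibitem[FYZ2]{FYZ2} T.~Feng, Z.~Yun and W.~Zhang, \emph{Higher theta series for unitary groups over function fields}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{58} (2025); arXiv:2110.07001.

\bibitem[FYZ3]{FYZ3} T.~Feng, Z.~Yun and W.~Zhang, \emph{Modularity of higher theta series I: cohomology of the generic fiber}, arXiv:2308.10979.

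\bibitem[Ful]{Ful} W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[GS]{GS} L.~E.~Garcia and S.~Sankaran, \emph{Green forms and the arithmetic Siegel--Weil formula}, Invent. Math. \textbf{215} (2019), 863--975.

\bibitem[Kha]{Khan} A.~A.~Khan, \emph{Virtual fundamental classes of derived stacks I}, arXiv:1909.01332.

\bibitem[KR]{KR} S.~Kudla and M.~Rapoport, \emph{Special cycles on unitary Shimura varieties II: global theory}, J. Reine Angew. Math. \textbf{697} (2014), 91--157.

\bibitem[Lan]{Lan} S.~G.~Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. (2) \textbf{101} (1975), 88--110.

\bibitem[LZ]{LZ} C.~Li and W.~Zhang, \emph{Kudla--Rapoport cycles and derivatives of local densities}, J. Amer. Math. Soc. \textbf{35} (2022), 705--797.

\bibitem[Vis]{Vis} A.~Vistoli, \emph{Intersection theory on algebraic stacks and on their moduli spaces}, Invent. Math. \textbf{97} (1989), 613--670.

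\bibitem[YZ]{YZ} X.~Yuan and S.-W.~Zhang, \emph{On the averaged Colmez conjecture}, Ann. of Math. (2) \textbf{187} (2018), 533--638.

\end{thebibliography}

\end{document}
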